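# Self-dual Modules of Semisimple Hopf Algebras: A Proof by Counting Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract**

A theorem of Y. Kashina, Y. Sommerhäuser, and Y. Zhu states that the dimension of a semisimple Hopf algebra over an algebraically closed field of characteristic zero is even as soon as some nontrivial simple module is self-dual. We derive it from the involutivity of the antipode by pairing every permutation with its inverse in the expansion of a vanishing determinant. The proof needs no indicators, no exponent, no eigenvalues, and no algebraic integers.

**1**  Let $K$ be an algebraically closed field of characteristic zero, and let $H$ be a semisimple Hopf algebra over $K$, with counit $\varepsilon$, antipode $S$, and coproduct $\Delta(h)=h_{(1)}\otimes h_{(2)}$. Its dimension is finite (cf. [12], Chap. V, Ex. 4, p. 108) and will be called $n$. Modules are finite-dimensional left modules, and the space of invariants of a module $W$ is

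$$W^H:=\{w\in W \mid h.w=\varepsilon(h)w \text{ for all } h\in H\}$$

Linear forms on $H$ are multiplied by the rule $(\varphi\psi)(h)=\varphi(h_{(1)})\psi(h_{(2)})$. So if $W$ has the character $\chi$, then $W^{\otimes k}$ has the character $\chi^k$.

From the structure theory we use one result, due to R. G. Larson and D. E. Radford: *the antipode of a semisimple Hopf algebra over a field of characteristic zero satisfies $S^2=\mathrm{id}$* (cf. [8], Thm. 3.3, p. 276; [9], Thm. 3, p. 194). Applying $S$ to the equation $S(h_{(1)})h_{(2)}=\varepsilon(h)1$, we obtain it in the form that we need:

$$S(h_{(2)})h_{(1)}=\varepsilon(h)1 \tag{1}$$

**2**  For $\varphi\in H^*$, consider the linear map

$$T_\varphi: H\to H,\quad b\mapsto \varphi(b_{(1)})\,b_{(2)}$$

Coassociativity gives $T_\varphi^k=T_{\varphi^k}$. The following trace formula is well known: it amounts to the fact that the regular character of $H^*$ is an integral of $H$, which also enters in [6] and [7]. We include a proof for completeness.

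**Proposition**  If $W$ is a module with character $\chi$, then $\operatorname{tr}(T_\chi)=n\dim W^H$.

**Proof.**  Since $\operatorname{tr}(T_\varphi)$ is linear in $\varphi$, there is an element $x\in H$ with $\operatorname{tr}(T_\varphi)=\varphi(x)$ for all $\varphi\in H^*$. For $h\in H$, let $L_h$ be the left multiplication by $h$, and put $\varphi_h:=\varphi\circ L_h$. By (1), we have

$$S(h_{(2)})\,T_\varphi(h_{(1)}b)=\varphi(h_{(1)}b_{(1)})\,S(h_{(3)})h_{(2)}b_{(2)}=\varphi(hb_{(1)})\,b_{(2)}=T_{\varphi_h}(b)$$

Taking traces, we get

$$\varphi(hx)=\operatorname{tr}(L_{S(h_{(2)})}T_\varphi L_{h_{(1)}})=\operatorname{tr}(L_{h_{(1)}S(h_{(2)})}T_\varphi)=\varepsilon(h)\varphi(x)$$

for all $\varphi$, so that $hx=\varepsilon(h)x$. Moreover, $\varepsilon(x)=\operatorname{tr}(\mathrm{id}_H)=n$. Hence $x$ maps $W$ into $W^H$ and acts on $W^H$ as multiplication by $n$. Its trace $\chi(x)$ on $W$ is therefore $n\dim W^H$. $\square$

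**3**  The second ingredient is a statement about matrices. Congruences of this kind are classical, and are usually obtained by calculating with the eigenvalues as algebraic integers (cf. [4]). We count instead.

**Lemma**  Let $T=(t_{ij})$ be an $n\times n$ matrix over $K$ for which all the traces $s_k:=\operatorname{tr}(T^k)$, $k\ge1$, are integers. If $s_1=0$, then $s_2$ is even.

**Proof.**  Choose an even number $m>n$. Every sequence $i_1,\ldots,i_m$ in $\{1,\ldots,n\}$ contains a repetition, so the $m\times m$ matrix $(t_{i_ai_b})_{a,b}$ has two equal rows. We expand its determinant and sum over all sequences:

$$0=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\sum_{i_1,\ldots,i_m}\ \prod_{a=1}^m t_{i_ai_{\sigma(a)}}=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\prod_{c}s_{|c|} \tag{2}$$

Here $c$ runs over the cycles of $\sigma$, including those of length $|c|=1$. The second equality holds because summing over the indices that belong to a cycle of length $k$ yields $\operatorname{tr}(T^k)$.

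As $K$ has characteristic zero, (2) is an equation in $\mathbb Z$, and we can reduce it modulo 2. The permutations $\sigma$ and $\sigma^{-1}$ contribute the same term, so only those with $\sigma=\sigma^{-1}$ survive. Among these, the ones with a fixed point contribute zero, because $s_1=0$. The others are the products of $m/2$ disjoint transpositions. There are $1\cdot3\cdot5\cdots(m-1)$ of them, an odd number, and each contributes $\pm s_2^{m/2}$. Thus $s_2^{m/2}$ is even, and so is $s_2$. $\square$

Equation (2) is a special case of a trace identity of G. Frobenius (cf. [5]; see also the introduction of [2]). Pairing $\sigma$ with $\sigma^{-1}$ is the familiar device for evaluating the determinant of a symmetric integer matrix modulo 2.

**4**  We now come to the theorem of Kashina, Sommerhäuser, and Zhu (cf. [6], Thm. 4). For group rings, it goes back to W. Burnside (cf. [1], § 222, Thm. II, p. 294).

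**Theorem**  Let $H$ be a semisimple Hopf algebra over an algebraically closed field of characteristic zero, and assume that there is a nontrivial simple $H$-module $V$ with $V\cong V^*$. Then $\dim H$ is even.

**Proof.**  Let $\chi$ be the character of $V$. By Proposition 2, the traces

$$s_k:=\operatorname{tr}(T_\chi^k)=\operatorname{tr}(T_{\chi^k})=n\dim\,(V^{\otimes k})^H$$

are integers. Since $V$ is simple and nontrivial, we have $V^H=0$, so $s_1=0$. Since $V$ is self-dual, Schur's lemma gives

$$(V\otimes V)^H\cong(V\otimes V^*)^H\cong\operatorname{End}_H(V)\cong K$$

so $s_2=n$. By Lemma 3, $n$ is even. $\square$

**5**  Let us compare this argument with the earlier ones, all of which also depend on the theorem of Larson and Radford or on a generalization of it.

The original proof in [6] works with the evaluation form on the Drinfel'd double. It uses the Frobenius-Schur theorem of V. Linchenko and S. Montgomery (cf. [10]), cyclotomic polynomials, and the theorem of P. Etingof and S. Gelaki that the exponent divides $n^3$ (cf. [3]). The extension to quasi-Hopf algebras by S.-H. Ng and P. Schauenburg also rests on indicators and exponents (cf. [11], Sec. 8).

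The simplest earlier proof known to us, and the closest to ours, is the second one given by Kashina, Sommerhäuser, and Zhu (cf. [7], Sec. 4). The idea of considering the traces $s_k$ is theirs: they use the left multiplication by $\chi$ on $H^*$, which is the transpose of $T_\chi$. For a self-dual simple module, their argument continues in three steps:

1. The character $\chi$ acts on the character ring by an integer matrix. From this one deduces that its eigenvalues on $H^*$ are algebraic integers.
2. By Newton's formula, the second elementary symmetric function of these eigenvalues is $(s_1^2-s_2)/2=-n/2$.
3. The algebraic integers form a ring that meets $\mathbb Q$ in $\mathbb Z$, so $n/2$ is an integer.

Our simplification consists in replacing all three steps by the count in Paragraph 3, which uses only the expansion of a determinant. The sum in (2) is $m!$ times the $m$-th elementary symmetric function of the eigenvalues. Where [7] has to prove that the second of these functions is an integer, we use one that vanishes simply because $m>n$. As a result, neither the character ring nor any algebraic number theory is needed.

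The earlier methods also give further information that we do not reprove: [6] shows that the exponent of $H$ is even, and [7] treats modules whose first invariants occur in a higher tensor power. The consequences drawn in Paragraphs 5 and 6 of [6], on simple modules of even dimension and on positive characteristic, depend on Theorem 4 only through its statement, and so follow as they do there.
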